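\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{KT}{The Kashin--Temlyakov Inequality}
\newtheorem*{Gr}{Grigoriev's Theorem}
\newtheorem*{Ra}{Radomskii's Theorem}
\newtheorem*{problem}{The Comparison Problem}
\newtheorem*{sidak}{\v{S}id\'ak's Inequality}
\newtheorem*{sudakov}{Sudakov's Inequality}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\QC}{\mathrm{QC}}

\begin{document}

\title[The Quasi-Continuous and Uniform Norms]{On the Exact Gap Between the Quasi-Continuous Norm\\ and the Uniform Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta_sf$ be the dyadic blocks of a trigonometric polynomial $f$ of degree less than $2^n$. The quasi-continuous norm of Kashin and Temlyakov is
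\[
\|f\|_{\QC}=\E\Bigl\|\sum_s\varepsilon_s\delta_sf\Bigr\|_\infty ,
\]
where the $\varepsilon_s$ are independent random signs. We prove that the largest value of $\|f\|_{\QC}/\|f\|_\infty$ has order $n^{3/2}$. If each block is confined to a subspace of relative codimension at most $\beta$, the largest value is still at least of order $n\sqrt{\min\{n,\log(2/\beta)\}}$, and this is sharp. The earlier lower bounds, due to Grigoriev and to Radomskii, have order $\sqrt n$. We also find the exact exponent in the Dini--Lipschitz test for quasi-continuity.
\end{abstract}

\maketitle

\section{Main Theorem}

This paper is about how large a bounded trigonometric polynomial can become when its dyadic blocks are given random signs.

Let $\T=\mathbb R/2\pi\mathbb Z$, with Lebesgue measure normalized to one. Let $E_0$ be the real constants. For $s\ge1$, let $E_s$ be the space of real trigonometric polynomials with frequencies $2^{s-1}\le|k|<2^s$, so that $\dim E_s=2^s$. Write $\delta_s$ for the orthogonal projection onto $E_s$, and put $\mathcal T_n=E_0\oplus\dots\oplus E_n$. The \emph{quasi-continuous norm} is
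\[
\|f\|_{\QC}=\E\Bigl\|\sum_{s\ge0}\varepsilon_s\,\delta_sf\Bigr\|_\infty ,
\]
with independent uniform signs $\varepsilon_s$. Kashin and Temlyakov \cite{KT98,KT99} introduced it in their work on entropy numbers and widths. Its usefulness comes from an inequality of Sidon type.

\begin{KT}
Every trigonometric polynomial satisfies $\|f\|_{\QC}\gtrsim\sum_s\|\delta_sf\|_1$.
\end{KT}

One would like to know what is lost in passing from this norm back to the uniform norm. For a space $L$ of polynomials, set
\[
\rho(L)=\sup_{f\in L,\ f\neq0}\frac{\|f\|_{\QC}}{\|f\|_\infty}.
\]

\begin{problem}
Find the order of $\rho(\mathcal T_n)$, and decide how much it can be reduced by restricting each block to a large subspace.
\end{problem}

That there is a loss was shown in \cite{G}. The method was developed further in \cite{GR}.

\begin{Gr}
We have $\rho(\mathcal T_n)\gtrsim\sqrt n$.
\end{Gr}

For $0\le\beta<1$, call $L\subset\mathcal T_n$ \emph{$\beta$-admissible} if
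\[
L=E_0\oplus L_1\oplus\dots\oplus L_n,\qquad L_s\subset E_s,\qquad \dim L_s\ge(1-\beta)2^s .
\]
The loss persists on these spaces \cite{R16}.

\begin{Ra}
Every $\beta$-admissible $L\subset\mathcal T_n$ has $\rho(L)\ge c(\beta)\sqrt n$.
\end{Ra}

These are the best lower bounds known to us; \cite{R21} surveys the subject. Neither has the right order, and our main result solves both parts of the problem. Logarithms are to base $2$, and $\log(2/0)=\infty$.

\begin{theorem}\label{t.main}
Let $n\ge1$ and $0\le\beta<1$, and put $H=\min\{n,\log(2/\beta)\}$.
\begin{enumerate}
\item[(a)] Every $\beta$-admissible $L\subset\mathcal T_n$ satisfies $\rho(L)\ge c\,n\sqrt H$. The constant $c>0$ is absolute for $\beta\le\frac12$, and depends only on $\beta$ otherwise.
\item[(b)] Some $\beta$-admissible $L\subset\mathcal T_n$ satisfies $\rho(L)\le C\,n\sqrt H$, with $C$ absolute.
\end{enumerate}
In particular, $\rho(\mathcal T_n)\simeq n^{3/2}$.
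\end{theorem}

Since $\sum_s\|\delta_sf\|_1\le\sqrt{n+1}\,\|f\|_\infty$ on $\mathcal T_n$, the Kashin--Temlyakov inequality cannot lead to a bound beyond $\sqrt n$. We argue differently. We make the blocks large at exponentially many points, with widely different patterns of signs at different points. A random choice of signs then correlates with one of these patterns.

The polynomial is kept bounded by a Gaussian selection of coefficients, in the manner of Gluskin \cite{Gl}. The factor $\sqrt H$ comes from multiplying a Fej\'er polynomial by a bounded complex Riesz product. Such products go back to Salem and Zygmund (see \cite{Z}), and we normalize them as Hal\'asz \cite{H} did for the discrepancy function. The exponent $3/2$ also occurs in Bourgain's estimate for the Littlewood--Paley constant \cite{B}.

The last section applies the Theorem to functions with a logarithmic modulus of continuity.

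\section{Preliminary Facts}

We write $X\lesssim Y$ for $X\le CY$ with $C$ absolute, and $X\simeq Y$ when this holds in both directions. Dependence of a constant on a parameter is always stated.

\subsection*{Inequalities}

We need two classical facts about Gaussian variables. For these, and for the contraction principle, see \cite{S,LT}. Below, $\xi_1,\xi_2,\dots$ are independent standard Gaussians.

\begin{sidak}
If $X_1,X_2,\dots$ are centered and jointly Gaussian, and $t_i>0$, then
\[
\PP\bigl(|X_i|\le t_i\text{ for all }i\bigr)\ge\prod_i\PP(|X_i|\le t_i).
\]
\end{sidak}

\begin{sudakov}
If the points of a finite set $U\subset\mathbb R^m$ are at Euclidean distance at least $r$ from one another, then
$\E\max_{u\in U}\langle\xi,u\rangle\gtrsim r\sqrt{\log|U|}$.
\end{sudakov}

The next Lemma is an easy case of Talagrand's minoration for Bernoulli processes \cite{LT}.

\begin{lemma}\label{l.sud}
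Let $\gamma>0$. Suppose that $U\subset[-1,1]^m$ has at least $e^{\gamma m}$ points, at distance at least $\gamma\sqrt m$ from one another. Then
\[
\E\max_{u\in U}|\langle\varepsilon,u\rangle|\ge c(\gamma)\,m .
\]
\end{lemma}

\begin{proof}
Split each $\xi_i$ into the parts where $|\xi_i|\le\lambda$ and where $|\xi_i|>\lambda$. Apply the contraction principle to the first part, and $\E|\xi_i|\mathbf 1_{|\xi_i|>\lambda}\le e^{-\lambda^2/2}$ to the second. This gives
\[
\gamma^{3/2}m\lesssim\E\max_{u\in U}\langle\xi,u\rangle
\le\lambda\,\E\max_{u\in U}|\langle\varepsilon,u\rangle|+me^{-\lambda^2/2}.
\]
Now take $\lambda$ large in terms of $\gamma$.
\end{proof}

\subsection*{Selection of Coefficients}

The proof of the following Lemma contains the usual chaining estimate for Gaussian small balls; see \cite{LS}.

\begin{lemma}\label{l.select}
Let $e_1,\dots,e_D$ be real trigonometric polynomials with mean zero. Suppose that $\deg e_i\le N_i$, where $N_i\ge1$, and that
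\[
\sum_{i=1}^DN_i\|e_i\|_2^2\le D .
\]
For each $0<\theta<1$ there is $a\in[-1,1]^D$ such that $\|\sum_ia_ie_i\|_\infty\lesssim1$, and $|a_i|\ge c_\theta$ for all but at most $\theta D$ indices. Here $c_\theta>0$ depends only on $\theta$.
\end{lemma}

\begin{proof}
For a smooth real function $P$, an interval $I=[y,y']$ and $N\ge1$, we have
\begin{equation}\label{e.incr}
|P(y')-P(y)|^2\le8\int_I\bigl(NP^2+N^{-1}(P')^2\bigr)\,dt .
\end{equation}
If $|I|\le1/N$, this is the Cauchy--Schwarz inequality. Otherwise it follows from
$\max_IP^2\le|I|^{-1}\int_IP^2\,dt+2\int_I|PP'|\,dt$.

Put
\[
w=w_0+8\sum_i\bigl(N_ie_i^2+N_i^{-1}(e_i')^2\bigr),\qquad
\tau(y)=\int_0^yw\,dt,\qquad T=\tau(2\pi).
\]
As $\|e_i'\|_2\le N_i\|e_i\|_2$, we can choose the constant $w_0>0$ so that $T$ is a power of $2$ and $T\lesssim D$. The Gaussian process
\[
X(t)=\sum_i\xi_i\,e_i(\tau^{-1}(t)),\qquad 0\le t\le T,
\]
has continuous paths. By \eqref{e.incr}, $\E|X(t)-X(t')|^2\le|t-t'|$.

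Let $\Omega$ be the event that $|\xi_i|\le1$ for all $i$, and that the increment of $X$ over every dyadic subinterval of $[0,T]$ of length $2^q$, $q\in\mathbb Z$, has modulus at most $2^{-|q|/4}$. Write $\psi(r)=-\ln\PP(|\xi_1|\le r)$. By \v{S}id\'ak's inequality,
\[
-\ln\PP(\Omega)\le D\psi(1)+T\sum_{q\in\mathbb Z}2^{-q}\,\psi\bigl(2^{-|q|/4-q/2}\bigr).
\]
The series converges, because $\psi(r)\lesssim\log(2/r)$ for $r\le1$ and $\psi(r)\lesssim e^{-r^2/2}$ for $r\ge1$. Thus $\PP(\Omega)\ge e^{-C_1D}$ with $C_1$ absolute.

On $\Omega$, binary expansion of $t$ gives $|X(t)-X(0)|\le\sum_q2^{-|q|/4}$. The polynomial $\sum_i\xi_ie_i$ has mean zero, so its uniform norm is $\lesssim1$.

Finally, for $0<c<1$, the probability that more than $\theta D$ of the $|\xi_i|$ are less than $c$ is at most $2^Dc^{\theta D}$. For a suitable $c=c_\theta$ this is less than $e^{-C_1D}$. Some outcome $a=\xi$ in $\Omega$ therefore has all the required properties.
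\end{proof}

\subsection*{A Criterion for Large Quasi-Continuous Norm}

Both of our constructions fit the following scheme. Fix $0<\alpha\le1$. Let $S\subset\{1,\dots,n\}$ be the disjoint union of sets $S_1,\dots,S_B$, each with $h$ elements. Let $b(s)$ be the index of the set containing $s$, and put
\[
m=|S|=Bh,\qquad J=\lceil e^{\alpha m/1000}\rceil .
\]
For $s\in S$, let $\kappa_s:\T\to[0,1]$ be a continuous function with mean at least $\alpha$. Take points $x_j\in\T$ and signs $\sigma_{js}$, for $1\le j\le J$ and $s\in S$, all independent and uniformly distributed.

\begin{proposition}\label{p.crit}
There are positive constants $\zeta,h_0,m_0,c$, depending only on $\alpha$, for which the following holds whenever $h\ge h_0$ and $m\ge m_0$. Let $L\subset\mathcal T_n$ be a subspace, and let $A>0$, $C_0\ge1$ and $N_1,\dots,N_B\ge1$. Suppose that
\[
\varphi_{jb}=g_{jb}+e_{jb}\in L,\qquad 1\le j\le J,\quad 1\le b\le B,
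\]
are real polynomials, depending measurably on the points and the signs, such that:
\begin{enumerate}
\item[(i)] $\E\,\bigl\|\sum_{j,b}|g_{jb}|\bigr\|_\infty\le C_0$;
\item[(ii)] each $e_{jb}$ has mean zero and degree at most $N_b$, and $N_b\,\E\|e_{jb}\|_2^2\le C_0$;
\item[(iii)] $\E\,r_{js}\le\zeta A$ for all $j$ and all $s\in S$, where
\[
r_{js}=\bigl|\delta_s\varphi_{j,b(s)}(x_j)-A\sigma_{js}\kappa_s(x_j)\bigr|
+\sum_{(j',b')\ne(j,b(s))}|\delta_s\varphi_{j'b'}(x_j)| .
\]
\end{enumerate}
Then $\rho(L)\ge cAm/C_0$. This ratio is reached by a linear combination of the $\varphi_{jb}$, for some outcome of the points and signs.
\end{proposition}

\begin{proof}
Put $G_j=\{s\in S:\kappa_s(x_j)\ge\alpha/2\}$, and call $j$ \emph{heavy} if $|G_j|\ge\alpha m/4$. Since $\E|G_j|\ge\alpha m/2$, each $j$ is heavy with probability at least $\alpha/4$, independently of the others. For large $m_0$, Chebyshev's inequality shows that with probability at least $0.9$ there are at least $\alpha J/8$ heavy indices.

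Next we require that for every heavy $j$, every $j'\ne j$, and every $\eta\in\{\pm1\}^B$,
\begin{equation}\label{e.sep}
\#\{s\in G_j:\ \sigma_{js}\sigma_{j's}=-\eta_{b(s)}\}\ge\alpha m/16 .
\end{equation}
Given the points, the left side is binomial with parameters $|G_j|$ and $\frac12$. By Hoeffding's inequality, our requirement fails with probability at most $J^22^Be^{-\alpha m/32}$. This is at most $0.1$ if $h_0\ge100/\alpha$ and $m_0$ is large.

By Markov's inequality, each of the following three bounds also holds with probability at least $0.9$:
\begin{equation}\label{e.markov}
\begin{gathered}
\Bigl\|\sum_{j,b}|g_{jb}|\Bigr\|_\infty\le10C_0,\qquad
\sum_{j,b}N_b\|e_{jb}\|_2^2\le10C_0JB,\\
\sum_{j,s}r_{js}\le10\zeta AmJ .
\end{gathered}
\end{equation}
Fix an outcome with all five properties.

Apply Lemma~\ref{l.select} to the $JB$ polynomials $(10C_0)^{-1/2}e_{jb}$, with $\theta=\alpha^2/1024$. With the resulting coefficients, put
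\[
f=\sum_{j,b}a_{jb}\varphi_{jb}\in L .
\]
As $|a_{jb}|\le1$, we have $\|f\|_\infty\lesssim C_0$.

Call $j$ \emph{good} if it is heavy, if $|a_{jb}|<c_\theta$ for at most $\alpha B/32$ values of $b$, and if $\sum_sr_{js}\le320\zeta Am/\alpha$. Each of the last two conditions excludes at most $\alpha J/32$ indices. So there are at least $\alpha J/16$ good indices, and this number exceeds $e^{\alpha m/2000}$ when $m_0$ is large.

Define $u_j\in[-1,1]^S$ by
\[
u_{js}=a_{j,b(s)}\,\sigma_{js}\,\kappa_s(x_j).
\]
Let $j\ne j'$ be good, and choose $\eta_b\in\{\pm1\}$ with $\eta_ba_{jb}a_{j'b}\ge0$. For each $s$ counted in \eqref{e.sep} we have $u_{js}u_{j's}\le0$, and hence $|u_{js}-u_{j's}|\ge|u_{js}|$. At most $\alpha m/32$ of these $s$ have $|a_{j,b(s)}|<c_\theta$. Therefore
\[
|u_j-u_{j'}|^2\ge\frac{\alpha m}{32}\Bigl(\frac{c_\theta\alpha}2\Bigr)^2 .
\]
Lemma~\ref{l.sud} gives $\E_\varepsilon\max_{j\text{ good}}|\langle\varepsilon,u_j\rangle|\ge c_1m$. The constant $c_1$ depends on $\alpha$, but not on $\zeta$.

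By the definition of $r_{js}$, we have $|\delta_sf(x_j)-Au_{js}|\le r_{js}$. Averaging out the signs $\varepsilon_s$ with $s\notin S$ by Jensen's inequality, we obtain
\[
\|f\|_{\QC}\ge\E_\varepsilon\max_{j\text{ good}}\Bigl|\sum_{s\in S}\varepsilon_s\,\delta_sf(x_j)\Bigr|
\ge Am\Bigl(c_1-\frac{320\zeta}\alpha\Bigr).
\]
The choice $\zeta=c_1\alpha/640$ finishes the proof.
\end{proof}

\section{The Proof of the Linear Lower Bound}

We first raise the exponent in Radomskii's Theorem from $\frac12$ to $1$.

\begin{proposition}\label{p.linear}
Let $0<\alpha\le1$, and let $L\subset\mathcal T_n$ be $(1-\alpha)$-admissible. Then $\rho(L)\ge c(\alpha)\,n$.
\end{proposition}

\begin{proof}
A nonzero element of $L_n$ shows that $\rho(L)\ge1$. So we may assume that $n$ is large in terms of $\alpha$.

Take an orthonormal basis $\{v_i\}$ of $L_s$, and set
\[
k_s(x,y)=2^{-s}\sum_iv_i(x)v_i(y),\qquad \kappa_s(x)=k_s(x,x).
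\]
For an orthonormal basis of all of $E_s$, the sum of the squares is identically $2^s$. Hence $0\le\kappa_s\le1$. The mean of $\kappa_s$ is $2^{-s}\dim L_s\ge\alpha$, and
\begin{equation}\label{e.kernel}
\|k_s(x,\cdot)\|_2^2=2^{-s}\kappa_s(x)\le2^{-s}.
\end{equation}

Let $h=\lceil h_0\rceil$ and $B=\lfloor n/(2h)\rfloor$. Divide $S=\{n-Bh+1,\dots,n\}$ into intervals $S_1,\dots,S_B$ of length $h$. Then $m\ge n/4$, and every $s\in S$ exceeds $n/2$. We apply Proposition~\ref{p.crit} with $A=1$, $C_0=2^h$, $N_b=2^{\max S_b}$, and
\[
g_{jb}=0,\qquad \varphi_{jb}=e_{jb}=\sum_{s\in S_b}\sigma_{js}\,k_s(x_j,\cdot)\in L .
\]
Condition (i) is trivial. By \eqref{e.kernel},
$N_b\|e_{jb}\|_2^2\le N_b\sum_{s\in S_b}2^{-s}\le2^h$, which is (ii). As for (iii), we have
$r_{js}=\sum_{j'\ne j}|k_s(x_{j'},x_j)|$. The points are independent, so \eqref{e.kernel} gives
\[
\E\,r_{js}\le J2^{-s/2}\le2e^{n/1000}\,2^{-n/4}.
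\]
This is less than $\zeta$ for large $n$. We conclude that $\rho(L)\ge c\,2^{-h}m\ge c(\alpha)n$.
\end{proof}

\section{The Proof of Theorem~\ref{t.main}}

\subsection*{The Lower Bound}

Let $L$ be $\beta$-admissible. If $\beta>\frac12$, then $H\le2$ and Proposition~\ref{p.linear} suffices. So assume that $\beta\le\frac12$, and put
\[
h=\Bigl\lfloor\min\Bigl\{\frac n{20},\ \frac1{12}\log\frac1\beta\Bigr\}\Bigr\rfloor .
\]
Then $H\lesssim h+1$. If $h$ is below an absolute constant, we can again use Proposition~\ref{p.linear}, with $\alpha=\frac12$. It remains to prove that $\rho(L)\gtrsim n\sqrt h$ when $h$ is large. We have
\begin{equation}\label{e.h}
n\ge20h,\qquad \beta\le2^{-12h}.
\end{equation}

We use Proposition~\ref{p.crit} with $\alpha=\frac12$. Let $B=\lfloor n/(10h)\rfloor$, so that $n/20\le m\le n/10$. For $1\le b\le B$ put
\begin{gather*}
\ell_b=\lceil n/2\rceil+4h(b-1),\qquad W_b=\{\ell_b+1,\dots,\ell_b+4h\},\\
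S_b=\{\ell_b+h+2i:\ 1\le i\le h\}\subset W_b .
\end{gather*}
The sets $W_b$ are disjoint and lie in $(n/2,n]$. Define
\begin{align*}
\chi_b(t)&=\sum_{2^{\ell_b}<k\le2^{\ell_b+h}}\frac{\sin kt}k,\\
\Psi_{jb}(t)&=\operatorname{Im}\prod_{s\in S_b}\Bigl(1+\frac{\mathrm i\,\sigma_{js}}{\sqrt h}\sin2^st\Bigr),\\
g_{jb}(y)&=(\chi_b\Psi_{jb})(y-x_j).
\end{align*}
Let $\varphi_{jb}$ be the orthogonal projection of $g_{jb}$ onto $L$, and let $e_{jb}=\varphi_{jb}-g_{jb}$. Finally, set
\[
A=\frac{\sqrt h}2,\qquad N_b=2^{\ell_b+4h},\qquad
\kappa_s=\frac1h\sum_{2^{\ell_b}<k\le2^{\ell_b+h}}\frac1k\quad(s\in S_b).
\]
Each $\kappa_s$ is a constant in $[\frac12,1]$.

The blocks of $g_{jb}$ can be evaluated exactly at $x_j$.

\begin{lemma}\label{l.exact}
The polynomial $g_{jb}$ lies in $\bigoplus_{s\in W_b}E_s$, and
\[
\delta_sg_{jb}(x_j)=A\sigma_{js}\kappa_s,\qquad s\in S_b .
\]
\end{lemma}

\begin{proof}
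The operators $\delta_s$ commute with translations, so we may take $x_j=0$. Let $K=2^{\ell_b+h}$ be the degree of $\chi_b$. The numbers $2^s$ with $s\in S_b$ are $4K,4^2K,\dots,4^hK$.

Expand the product defining $\Psi_{jb}$. Consider a term with at least two sines, the largest frequency among them being $2^s$. It is a linear combination of functions $\cos\nu t$ and $\sin\nu t$ with
\[
4K\le|\nu-2^s|\le2^s/3 .
\]
Here $K\le2^s/16$, so $[\nu-K,\nu+K]$ is contained either in $(2^{s-1},2^s)$ or in $(2^s,2^{s+1})$. Thus $\chi_b(t)\cos\nu t$ and $\chi_b(t)\sin\nu t$ each lie in a single block, $E_s$ or $E_{s+1}$. They vanish at $0$, because $\chi_b(0)=0$. So these terms contribute nothing to any block at the origin.

The terms with one sine contribute, for each $s\in S_b$,
\[
\frac{\sigma_{js}}{\sqrt h}\,\chi_b(t)\sin2^st
=\frac{\sigma_{js}}{2\sqrt h}\sum_{2^{\ell_b}<k\le K}\frac{\cos(2^s-k)t-\cos(2^s+k)t}k .
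\]
The first cosines lie in $E_s$, and their total at $0$ is $A\sigma_{js}\kappa_s$. The second cosines lie in $E_{s+1}$, and $s+1\in W_b\setminus S_b$. Both assertions follow.
\end{proof}

We turn to the hypotheses of Proposition~\ref{p.crit}.

\smallskip
\emph{Condition} (i). We have $|\Psi_{jb}|\le(1+1/h)^{h/2}\le\sqrt e$. Also, for $|t|\le\pi$,
\[
|\chi_b(t)|\lesssim\min\Bigl\{1,\ 2^{\ell_b+h}|t|,\ \frac1{2^{\ell_b}|t|}\Bigr\}.
\]
The first bound is the uniform boundedness of the partial sums of $\sum k^{-1}\sin kt$. The second comes from $|\sin kt|\le k|t|$, and the third from summation by parts. Since $\ell_{b+1}-\ell_b=4h$, summing geometric series gives
\[
\sum_b|\chi_b(t)|\lesssim\min\{1,\ 2^{-n/2}/|t|\}.
\]
If the points $x_j$ are at distance at least $2^{-n/4}$ from one another, it follows that $\sum_{j,b}|g_{jb}|\lesssim1+J2^{-n/4}$ everywhere. The complementary event has probability $\lesssim J^22^{-n/4}$, and on it the sum is $\lesssim J$. As $J\le2e^{n/1000}$, condition (i) holds with an absolute constant $C_0$.

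\smallskip
\emph{Condition} (ii). Let $Q_b$ be the orthogonal projection onto $\bigoplus_{s\in W_b}(E_s\ominus L_s)$, extended linearly to complex functions. By Lemma~\ref{l.exact}, $e_{jb}=-Q_bg_{jb}$. So $e_{jb}$ has mean zero and degree at most $N_b$. The rank of $Q_b$ is at most $2\beta N_b$.

The moduli of the Fourier coefficients of $\Psi_{jb}$ have sum at most $2^h$. Hence each Fourier coefficient $c_k$ of $\chi_b\Psi_{jb}$ has modulus at most $2^{h-\ell_b}$. Averaging over $x_j$, with the signs fixed, we get
\[
\E_{x_j}\|e_{jb}\|_2^2=\sum_k|c_k|^2\,\|Q_be^{\mathrm ik\,\cdot}\|_2^2
\le4^{h-\ell_b}\operatorname{rank}Q_b .
\]
By \eqref{e.h},
\begin{equation}\label{e.error}
N_b\,\E\|e_{jb}\|_2^2\le2\beta\,2^{10h}\le2\cdot4^{-h},
\end{equation}
which is stronger than (ii).

\smallskip
\emph{Condition} (iii). Let $s\in S_b$. The projection onto $L$ preserves each $E_s$, so $\delta_s\varphi_{j'b'}=0$ for $b'\ne b$. By Lemma~\ref{l.exact},
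\[
r_{js}=|\delta_se_{jb}(x_j)|+\sum_{j'\ne j}|\delta_s\varphi_{j'b}(x_j)| .
\]
The first term is at most $2^{s/2}\|e_{jb}\|_2$. By \eqref{e.error}, its expectation is $\lesssim2^{-h}$. For $j'\ne j$, the point $x_j$ is independent of $\varphi_{j'b}$, and
\[
\|\delta_s\varphi_{j'b}\|_2\le\|g_{j'b}\|_2\le\sqrt e\,\|\chi_b\|_2\lesssim2^{-n/4}.
\]
Thus $\E\,r_{js}\lesssim2^{-h}+J2^{-n/4}$. Since $n\ge20h$, condition (iii) holds for large $h$.

\smallskip
Proposition~\ref{p.crit} now yields $\rho(L)\gtrsim Am\gtrsim n\sqrt h$. This proves part (a).

\subsection*{The Upper Bound}

Put $d_s=\lfloor\beta2^{s-1}\rfloor$, and let $L_s$ consist of the real polynomials with frequencies $2^{s-1}\le|k|<2^s-d_s$. Its codimension in $E_s$ is $2d_s\le\beta2^s$, so the resulting space $L$ is $\beta$-admissible.

For $s\ge1$, let $V_s$ be the average of the Dirichlet kernels of orders $2^s-1-d_s,\dots,2^s-1$. Set $V_0=1$ and $V_{-1}=0$. For $f\in L$ we have $\delta_sf=f*(V_s-V_{s-1})$. By the Cauchy--Schwarz inequality in the signs,
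\begin{equation}\label{e.upper}
\rho(L)\le\E\Bigl\|\sum_{s=0}^n\varepsilon_s(V_s-V_{s-1})\Bigr\|_1
\le2\Bigl\|\Bigl(\sum_{s=0}^nV_s^2\Bigr)^{1/2}\Bigr\|_1 .
\end{equation}
With $q_s=d_s+1>\beta2^{s-1}$, summing the Dirichlet kernels gives
\[
V_s(t)=\frac{\sin\bigl((2^s-q_s/2)t\bigr)\,\sin(q_st/2)}{q_s\sin^2(t/2)} .
\]
Hence, for $0<|t|\le\pi$,
\[
|V_s(t)|\lesssim\min\Bigl\{2^s,\ \frac1{|t|},\ \frac1{\beta2^st^2}\Bigr\}.
\]
Use the first bound when $2^s|t|\le1$, and the third when $\beta2^s|t|\ge1$. These values of $s$ contribute $\lesssim t^{-2}$ to $\sum_sV_s(t)^2$. There are $\lesssim H$ other values of $s$, and for them we use the second bound. So the square function in \eqref{e.upper} is $\lesssim\min\{2^n,\sqrt H/|t|\}$, and its integral is $\lesssim n\sqrt H$. This proves part (b).

The only $0$-admissible space is $\mathcal T_n$, so the last assertion of Theorem~\ref{t.main} is the case $\beta=0$. \qed

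\section{A Remark on the Dini--Lipschitz Test}

Call a real continuous function $f$ on $\T$ \emph{quasi-continuous} if $\sum_s\varepsilon_s\delta_sf$ converges uniformly almost surely. For a Rademacher series in a Banach space, almost sure convergence is equivalent to convergence in mean \cite{LT}.

Let $\omega(f,t)$ be the modulus of continuity of $f$, and consider the condition
\begin{equation}\label{e.modulus}
\omega(f,t)=O\bigl((\log1/t)^{-p}\bigr),\qquad t\to0 .
\end{equation}
By the Dini--Lipschitz test \cite{Z}, any $p>1$ gives uniform convergence of the Fourier series of $f$. Random signs on the blocks raise the threshold by exactly one half.

\begin{theorem}\label{t.dini}
Condition \eqref{e.modulus} implies that $f$ is quasi-continuous if and only if $p>3/2$.
\end{theorem}

\begin{proof}
Let $p>3/2$. By Jackson's theorem, $f=\sum_{k\ge0}P_k$ with $P_k\in\mathcal T_{2^k}$ and $\|P_k\|_\infty=O(2^{-kp})$. Theorem~\ref{t.main} gives $\|P_k\|_{\QC}=O(2^{-k(p-3/2)})$. By Jensen's inequality, deleting blocks does not increase the quasi-continuous norm. Therefore
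\[
\sup_{M'>M}\E\Bigl\|\sum_{M<s\le M'}\varepsilon_s\delta_sf\Bigr\|_\infty
\le\sum_{k:\,2^k>M}\|P_k\|_{\QC},
\]
which tends to zero as $M\to\infty$. So $f$ is quasi-continuous.

For the converse, it suffices to treat $p=3/2$. Apply the construction of the previous section with $\beta=0$ and $n=2^k$, for all $k\ge k_0$ with $k_0$ large. It gives polynomials
\[
f_k\in\bigoplus_{2^{k-1}<s\le2^k}E_s,\qquad
\|f_k\|_\infty=2^{-3k/2},\qquad \|f_k\|_{\QC}\gtrsim1 .
\]
Put $f=\sum_{k\ge k_0}f_k$. By Bernstein's inequality, for $0<t<\frac12$,
\[
\omega(f,t)\lesssim\sum_k2^{-3k/2}\min\{1,\ 2^{2^k}t\}\lesssim(\log1/t)^{-3/2},
\]
as one sees by splitting the sum at $2^k=\frac12\log(1/t)$. On the other hand,
\[
\E\Bigl\|\sum_{2^{k-1}<s\le2^k}\varepsilon_s\delta_sf\Bigr\|_\infty=\|f_k\|_{\QC}\gtrsim1
\]
for every $k\ge k_0$. The random series does not converge in mean, so $f$ is not quasi-continuous.
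\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J.~Bourgain, \emph{On the behavior of the constant in the Littlewood--Paley inequality}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1376, Springer, 1989.

\bibitem{Gl} E.~D. Gluskin, \emph{Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces}, Math. USSR-Sb. \textbf{64} (1989).

\bibitem{G} P.~G. Grigoriev, \emph{On a sequence of trigonometric polynomials}, Math. Notes \textbf{61} (1997).

\bibitem{GR} P.~G. Grigoriev and A.~O. Radomskii, \emph{Some trigonometric polynomials with extremely small uniform norm}, arXiv:1406.3042.

\bibitem{H} G.~Hal\'asz, \emph{On Roth's method in the theory of irregularities of point distributions}, Recent Progress in Analytic Number Theory, Vol.~2, Academic Press, 1981, 79--94.

\bibitem{KT98} B.~S. Kashin and V.~N. Temlyakov, \emph{On a certain norm and related applications}, Math. Notes \textbf{64} (1998).

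\bibitem{KT99} B.~S. Kashin and V.~N. Temlyakov, \emph{On a norm and approximate characteristics of classes of multivariable functions}, Metric Theory of Functions and Related Problems in Analysis, Moscow, 1999 (Russian).

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LS} W.~V. Li and Q.-M. Shao, \emph{Gaussian processes: inequalities, small ball probabilities and applications}, Handbook of Statistics 19, North-Holland, 2001.

\bibitem{R16} A.~O. Radomskii, \emph{On nonequivalence of the $\mathrm C$- and $\QC$-norms in the space of trigonometric polynomials}, Sb. Math. \textbf{207} (2016).

\bibitem{R21} A.~O. Radomskii, \emph{Sidon-type inequalities and the space of quasi-continuous functions}, arXiv:2109.10116.

\bibitem{S} Z.~\v{S}id\'ak, \emph{Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc. \textbf{62} (1967), 626--633.

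\bibitem{Z} A.~Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
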